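# Nonperturbative construction of coarse-grained order parameters: error bounds and exact fixed points of the generalized renormalization group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reynolds' generalized renormalization group (RG) uses Hankel singular values to decide which modes to integrate out. For the nonlinear wave equation it keeps both the longest and the shortest waves. That projection was derived by dropping the nonlinearity, and the resulting flow, which has infinitely many relevant couplings, was left undetermined. We treat both steps without expanding in the coupling. We determine the Hankel singular values of the interacting system up to an error fixed by static correlations, and bound the error of coarse graining with no factor of the volume. We show that every ergodic fixed point of the nonlocal RG is an independent pair of Wilsonian fixed points. For $\phi^4$ initial conditions in dimensions $D\le3$, at any coupling, the short waves decouple and flow to the Gaussian fixed point despite its relevant directions. For $D\le2$ we control all of their cumulants and find the exact decay exponent of the relative entropy.

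## I. Introduction

Which variables of an open system deserve to be kept depends on how it is driven and on what is measured. Reynolds [1] turned this observation into a generalization of the Wilsonian RG [2]. Modes are ranked by the Hankel singular values (HSV's) of the linearized dynamics [3]. The lowest-ranked modes are integrated out of the distribution of initial conditions, and the rest are rescaled. For a wave equation in which both the field and its momentum are driven and observed, he found the doubly degenerate values

$$\sigma(k)\approx\frac{|k|+|k|^{-1}}{4a},\tag{1}$$

where $1/a$ is the time horizon. The RG must then remove shells on both sides of $|k|=1$.

Three questions were left open.

1. The nonlinearity plays no part in Eq. (1), and the procedure is acknowledged to be uncontrolled. Does the projection survive the interaction, and what error does it make?
2. Infinitely many perturbations are relevant at large wave-vector, which invalidates the one-loop equations of [1]. What are the true fixed points, and where does the $\phi^4$ distribution flow?
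3. What happens if one rescales the HSV's themselves?

Theorem 1 below answers the first question, Theorems 3 and 4 the second, and Theorem 2 the third.

Later system-specific RG schemes rank modes by variance [4] or by mutual information [5], and do not concern the driven response. Nonlinear balancing [6] is computed in recent work by Taylor expansion about a steady state [7]. We know of no nonperturbative treatment of the RG of [1].

Several of our ingredients are classical: Kubo's formula and frequency sum rules [8], the description of Wilsonian fixed points as self-similar fields [9], and the use of conditional logarithmic Sobolev inequalities in coarse graining [10]. Renormalized frequencies of thermal $\phi^4$ waves were studied numerically and in Hartree approximation in [11]. That $\phi^4$ fields are nearly free at short distances for $D\le3$ is also known [12–14]. In particular, Shen, Zhu and Zhu [13] obtain the short-distance two- and four-point functions for $D=2$ at all couplings. Theorem 4 adds the decoupling from the long waves, cumulants of every order, and an entropy bound on the whole effective action.

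In Section II we define the HSV's of the interacting system. In Section III we use them to identify the projection operator. Section IV contains the RG analysis, and Section V our conclusions. Two appendices supply the Hankel and static estimates.

## II. Coarse graining via balancing of the ensemble

We work on a $D$-dimensional torus of side $L$, with modes $\phi_k=L^{-D/2}\int e^{-ikx}\phi\,dx$ restricted to $|k|\le N$. The driven equations, projected onto these modes, are

$$\partial_t\phi=\pi+u_1,\qquad \partial_t\pi=\nabla^2\phi-U'(\phi)+u_2,\qquad y=(\phi,\pi),\tag{2}$$

where $U=r\phi^2/2+\lambda\phi^4/4!$ and $\lambda>0$. Initial conditions have the weight $e^{-H}$, with

$$H=\tfrac12\int\pi^2+S,\qquad S=\int\left[\tfrac12|\nabla\phi|^2+U(\phi)\right].$$

The action of [1] is the case $r=0$. We take the sign of the nonlinear force for which this weight is stationary; the linearization in [1] does not depend on that sign.

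### A. Static quantities

Define

$$M^2=\langle U''(\phi)\rangle,\qquad \Omega_k^2=k^2+M^2,\qquad G_k=\langle|\phi_k|^2\rangle,\qquad F=U'(\phi)-M^2\phi .$$

The gradient of the action is $S'_k=\Omega_k^2\phi_k+F_k$. Integration by parts gives $\langle S'_k\phi_k^*\rangle=1$ and $\langle|S'_k|^2\rangle=\Omega_k^2$. Hence $M^2>0$, and

$$\varepsilon_k^2:=\langle|F_k|^2\rangle=\Omega_k^2\left(\Omega_k^2G_k-1\right).\tag{3}$$

This one quantity will control both the projection operator and the entropy along the RG flow.

### B. The response and its Hankel operator

We linearize the *mean* output in the drive and keep the nonlinearity in full. An impulse $u=h\,\delta(t)$ shifts the initial distribution by $h$. Differentiating the shifted weight gives the response $\langle y(t)\,\nabla H(0)\cdot h\rangle$. By translation invariance this is a $2\times2$ matrix $\mathcal G_k(t)$ for each $k$.

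Write $\langle\phi_k(t)\phi_k^*(s)\rangle=\int e^{i\omega(t-s)}d\nu_k(\omega)$. Time reversal makes $\nu_k$ even. Let $\rho_k$ be the measure $\omega^2\nu_k$ folded onto $\omega>0$. Since $(\nabla H)_k=(-\ddot\phi_k,\dot\phi_k)$, we obtain

$$\mathcal G_k(t)=\int E_\omega(t)\,d\rho_k(\omega),\qquad 
E_\omega(t)=\begin{pmatrix}\cos\omega t&\omega^{-1}\sin\omega t\\-\omega\sin\omega t&\cos\omega t\end{pmatrix}.\tag{4}$$

The variances of $\pi_k$, $S'_k$ and $\phi_k$ give the sum rules

$$\int d\rho_k=1,\qquad\int\omega^2d\rho_k=\Omega_k^2,\qquad\int\omega^{-2}d\rho_k\le G_k.\tag{5}$$

Put $\bar\omega=\int\omega\,d\rho_k$. Jensen's inequality and Eq. (3) give

$$\Omega_k\ge\bar\omega\ge G_k^{-1/2}=\Omega_k\left(1+\varepsilon_k^2/\Omega_k^2\right)^{-1/2}.$$

Consequently

$$0\le\Omega_k-\bar\omega\le\frac{\varepsilon_k^2}{2\Omega_k},\qquad
\int(\omega-\Omega_k)^2d\rho_k=2\Omega_k(\Omega_k-\bar\omega)\le\varepsilon_k^2.\tag{6}$$

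Fix a discount rate $a>0$. The Hankel operator $\Gamma_k$ acts on $L^2(\mathbb R_+;\mathbb C^2)$ with kernel $e^{-a(t+s)}\mathcal G_k(t+s)$. Its singular values $\sigma_1(k)\ge\sigma_2(k)\ge\cdots$ are the HSV's of the interacting system.

For a linear equation these are the HSV's of the discounted gramians used in [1], and only two are nonzero. For Eq. (2) we are balancing the Liouville equation, whose states are arbitrary functions on phase space. Nonlinear order parameters therefore compete with $\phi_k$ and $\pi_k$, and there may be infinitely many HSV's at each $k$.

## III. Identification of the projection operator

### A. A single oscillator

In Appendix A we find that the two HSV's of $E_\omega$ are exactly

$$\sigma_\pm(\omega)=\frac{\sqrt{(1+\omega^2)^2(\omega^2+2a^2)+4a^4}\ \pm\ a|1-\omega^2|}{4a(a^2+\omega^2)}.\tag{7}$$

Equation (1) is the leading term as $a\to0$. From Eq. (7),

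$$\sigma_+-\sigma_-=\frac{|1-\omega^2|}{2(a^2+\omega^2)},\qquad
\sigma_+\sigma_-=\frac1{4a^2}\left[1+\frac{(1-\omega^2)^2}{4(a^2+\omega^2)}\right].\tag{8}$$

Both expressions increase as $\omega$ moves away from $1$. Thus $\sigma_+$ has a unique minimum, $\sigma_+(1)=1/(2a)$, for every horizon.

The square root in Eq. (7) lies between $\sqrt2\,a(1+\omega^2)$ and $(1+\omega^2)(a^2+\omega^2)/\omega$. Therefore

$$\sigma_-\ge\frac{\sigma_+}6,\qquad \sigma_++\sigma_-\le\frac{\omega+\omega^{-1}}{2a}.\tag{9}$$

### B. The nonlinear wave equation

**Theorem 1.** *There is a constant $c_a$, depending only on $a$, such that the following hold for all $D,L,N,r,\lambda$ and $k$. Put $\eta_k=c_a(1+\Omega_k)\varepsilon_k^2$.*

*(a) The HSV's are those of one oscillator, up to $\eta_k$:*

$$|\sigma_1(k)-\sigma_+(\Omega_k)|+|\sigma_2(k)-\sigma_-(\Omega_k)|+\sum_{n\ge3}\sigma_n(k)\le\eta_k.\tag{10}$$

*Moreover, $\int_0^\infty e^{-at}\|\mathcal G_k(t)-E_{\Omega_k}(t)\|\,dt\le\eta_k$.*

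*(b) $\sum_n\sigma_n(k)\le(\Omega_k+G_k^{1/2})/(2a)$.*

*(c) If $\Omega_k\ge2a+3\varepsilon_k$, then $\sigma_1(k)\ge\Omega_k/(12a+18\varepsilon_k)$.*

The proof is in Appendix A. Parts (b) and (c) remain informative when $\varepsilon_k$ is not small.

The theorem makes the coarse graining a controlled approximation. Choose a threshold $\sigma$, and let $\mathcal K=\{k:\sigma_+(\Omega_k)>\sigma\}$. The reduced model keeps one oscillator of frequency $\Omega_k$ for each $k\in\mathcal K$. We define the error of a model as the $L^2$ operator norm of the map from $e^{-at}u$ to $e^{-at}$ times the discrepancy in the linear response.

**Corollary.** *Let $\eta=\max_k\eta_k$. The reduced model has $2|\mathcal K|$ states and error at most $4\sigma+\eta$. Any time-invariant model with fewer states, linearized about its steady state, has error at least $\sigma/6-\eta$, whatever order parameters those states represent.*

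*Proof.* The error of the reduced model is the maximum of its errors in the separate sectors. For $k\in\mathcal K$ it is at most $\eta_k$, by part (a) and Young's inequality. For $k\notin\mathcal K$ we add the gain of the discarded oscillator. This is at most twice the sum of its HSV's [3], hence at most $4\sigma$.

By Eqs. (9) and (10), $\bigoplus_k\Gamma_k$ has at least $2|\mathcal K|$ singular values of size $\sigma/6-\eta$ or more. A model with fewer states has a Hankel operator of smaller rank. The two Hankel operators therefore differ in norm by at least $\sigma/6-\eta$. Their difference is a compression of the error operator, which proves the lower bound. ∎

For $r\ge0$ the action is convex, and the Brascamp–Lieb variance inequality [15] gives $G_k\le(k^2+r)^{-1}$. Hence

$$\varepsilon_k^2\le\frac{\lambda\langle\phi^2\rangle\,\Omega_k^2}{2(k^2+r)}.$$

In particular, for $r>0$ and a fixed cutoff, $\eta=O(\lambda)$ as $\lambda\to0$ in every dimension, uniformly in $L\ge1$.

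### C. The continuum limit

Now let $D\le2$, and let $\gamma$ be the Gaussian measure with covariance $(1-\nabla^2)^{-1}$. For $D=1$ we hold $r$ fixed. For $D=2$ we take $r=r_0-\frac\lambda2\langle\phi^2\rangle_\gamma$, with any fixed real $r_0$. We send $N\to\infty$ first and take $L$ to be a large even integer.

Below, $C$ denotes constants independent of $L$, $k$ and the RG scale. No restriction is placed on the coupling or the phase, so the critical point is included.

**Lemma.** *We have $C^{-1}\le M\le C$. Moreover,*

$$\varepsilon_k^2\le\min\left\{\varepsilon_0^2,\ \frac{\operatorname{Var}U''(\phi)}{k^2}\right\}\quad(D=1),\tag{11}$$

$$\frac1{L^2}\sum_{K\le|k|<2K}\varepsilon_k^2\le C\log^2K\quad(D=2,\ K\ge2).\tag{12}$$

The proof is in Appendix B. For $D=1$, Eqs. (7), (10) and (11) give, at every coupling and for large $|k|$,

$$\sigma_{1,2}(k)=\frac{|k|}{4a}\pm\frac14+O(|k|^{-1}),\qquad\sum_{n\ge3}\sigma_n(k)=O(|k|^{-1}).\tag{13}$$

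For $D=2$ the absolute errors in Eq. (13) average to $O(K^{-1}\log^2K)$ over the shell $K\le|k|<2K$. Thus the interaction never removes the need to keep short waves. At short wavelengths, all order parameters beyond the first two have vanishing total importance.

The interaction does move the least important shell. Take $r=0$, $D=1$ and $L\to\infty$. The substitution $x\to\lambda^{-1/3}x$, $\phi\to\lambda^{-1/6}\phi$ shows that $M^2$ and $\varepsilon_0^2$ are proportional to $\lambda^{2/3}$, and $\operatorname{Var}U''$ to $\lambda^{4/3}$. For small $\lambda$, then, $\eta_k=O(\lambda^{2/3})$ everywhere and $\eta_k=O(\lambda^{4/3})$ for $|k|\ge1/2$. Equations (8) and (10) give

$$\sigma_1(k)\ge\frac1{2a}+\frac{|1-\Omega_k^2|}{4(a^2+\Omega_k^2)}-\eta_k .$$

At $\Omega_k=1$ we have $\sigma_1\le1/(2a)+\eta_k$. Comparing the two bounds, any minimizer $k_*$ of $\sigma_1$ lies near $|k|=1$, and then satisfies

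$$k_*^2=1-M^2+O(\lambda^{4/3}).$$

The shift is of order $\lambda^{2/3}$ and so has no power series in the coupling.

## IV. RG analysis

Integrating out modes means taking a marginal. We therefore act on probability laws directly, which keeps every coupling without having to name it. As in [1], we renormalize the initial field $\phi$; the initial momentum is an independent white noise.

A *field on* an open symmetric set $\mathcal U\subset\mathbb R^D$ is a random linear functional $\phi(f)$, continuous in probability, on real test functions with $\hat f\in C_c^\infty(\mathcal U)$. It is *homogeneous* if its law is translation invariant. It is *ergodic* if, in addition, translation-invariant events have probability $0$ or $1$. Convergence of fields means convergence of finite-dimensional distributions.

### A. General rescalings

Let $v$ be a smooth odd vector field on $\mathcal U$ whose flow $\psi_l$ maps $\mathcal U$ into itself for $l\ge0$. A general RG step discards the modes outside $\psi_l(\mathcal U)$ and rescales:

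$$\hat\phi(p)\ \longmapsto\ z_l(p)\,\hat\phi(\psi_l(p)).\tag{14}$$

Here $z_l$ is smooth, even and positive. Wilson's choice is $v=-k$. Rescaling the HSV's corresponds to $v=\sigma\nabla\sigma/|\nabla\sigma|^2$, for which $\sigma\circ\psi_l=e^l\sigma$.

Call a homogeneous field *regular* if two conditions hold. Each $\phi(f)$ has a moment generating function near zero. The cumulants of order $n\ge2$ have the form $\delta(\sum k_i)\,g_n$, with $g_n$ locally integrable on the hyperplane $\sum k_i=0$.

**Theorem 2.** *Let $T_1,T_2,\dots$ be the matrices for which $\mathcal U_j=\{k:\partial v(k)=T_j\}$ has positive measure, where $\partial v$ is the Jacobian. At a regular fixed point of Eq. (14), $g_n$ vanishes almost everywhere outside $\bigcup_j\mathcal U_j^n$ for every $n\ge3$.*

*If $v$ is real analytic, the fixed point is a sum of independent fields. One is Gaussian and lives on the components of $\mathcal U$ where $v$ is not affine. There is one further field for each $T_j$.*

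*Proof.* The $n$th cumulant of the transformed field is supported on $\sum\psi_l(k_i)=0$. At a fixed point this equation holds on the support of $g_n$ for all $l$. Differentiating at $l=0$ gives $\sum v(k_i)=0$ there.

The gradient of a smooth function vanishes almost everywhere on its zero set. Apply this to $\sum v(k_i)$ with $k_n=-k_1-\dots-k_{n-1}$. It follows that $\partial v(k_1)=\dots=\partial v(k_n)$ almost everywhere on $\{g_n\ne0\}$.

For $n\ge3$, $k_1$ and $k_2$ are independent coordinates. If $k_1\notin\bigcup_j\mathcal U_j$, the admissible $k_2$ form a null set. Fubini's theorem gives the first claim.

If $v$ is analytic and $\partial v$ is constant on a subset of positive measure of a component, it is constant on that component. The resulting sectors are symmetric because $\partial v$ is even, and the covariance couples only $k$ to $-k$. All mixed cumulants between sectors therefore vanish, as do all cumulants of order at least three in the non-affine sector. By regularity the cumulants determine the law. ∎

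The mechanism resembles the kinematic restriction of interactions near a Fermi surface [16].

For Eq. (1), rescaling the HSV's gives $v=k(k^2+1)/(k^2-1)$ on $\mathcal U=\{|k|\ne0,1\}$. Its flow maps $\mathcal U$ bijectively onto $\{\sigma>e^l\sigma_{\min}\}$, so the RG is well defined. However, $v$ is nowhere affine, and all of its regular fixed points are Gaussian. Interacting regular fixed points require an affine rescaling, to which we now turn.

### B. Fixed points from nonlocal coarse graining

The transformation $R_l$ of [1] removes $e^{-l}\le|k|\le e^l$ and produces the pair

$$\phi_{<,l}(x)=e^{l\Delta_<}\phi(e^lx)\ \text{ on }0<|p|<1,\qquad
\phi_{>,l}(x)=e^{-l\Delta_>}\phi(e^{-l}x)\ \text{ on }|p|>1.\tag{15}$$

The first member is Wilson's RG. A field on $\mathbb R^D\setminus\{0\}$ is *self-similar with exponent* $\Delta$ if $b^\Delta\phi(b\,\cdot)$ has the same law for all $b>0$. The next theorem holds in every dimension and assumes neither moments nor an action.

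**Theorem 3.**

*(a) Let $\mu$ be homogeneous. Suppose that, along a sequence $l\to\infty$, the two fields in Eq. (15) converge separately to $\nu_<$ and $\nu_>$, and that $\nu_>$ is ergodic. Then $R_l\mu\to\nu_<\otimes\nu_>$.*

*(b) The homogeneous fixed points of either member of Eq. (15) are exactly the restrictions of homogeneous self-similar fields with the corresponding exponent. Every ergodic fixed point of $R_l$ is an independent pair of such restrictions. Conversely, every such pair is a homogeneous fixed point.*

*Proof.* (a) Let $\tau_y$ denote translation. For test functions $f$ and $g$ of the two sectors, put $\alpha_l=e^{i\phi_{<,l}(f)}$ and $\beta_l(y)=e^{i\phi_{>,l}(\tau_yg)}$. Translating $\phi$ by $e^{-l}y$ moves the short-wave field by $y$ and the long-wave field by only $e^{-2l}y$. Hence

$$\langle\alpha_l\,\beta_l(0)\rangle=\left\langle e^{i\phi_{<,l}(\tau_{e^{-2l}y}f)}\,\beta_l(y)\right\rangle.$$

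Consider the Fréchet space of test functions with Fourier support in $\operatorname{supp}\hat f$. Along the sequence, the maps $\phi_{<,l}$ are pointwise bounded in probability on this space, since they converge in law. By the Banach–Steinhaus theorem they are equicontinuous. Thus $\phi_{<,l}(\tau_{e^{-2l}y}f-f)\to0$ in probability, and for each fixed $y$,

$$\langle\alpha_l\,\beta_l(0)\rangle=\langle\alpha_l\,\beta_l(y)\rangle+o(1).\tag{16}$$

Let $q=\langle e^{i\phi(g)}\rangle_{\nu_>}$ and $\delta>0$. By the mean ergodic theorem, some finite convex combination $\sum c_je^{i\phi(\tau_{y_j}g)}$ lies within $\delta$ of $q$ in $L^1(\nu_>)$. Convergence in law gives $\limsup\langle|\sum c_j\beta_l(y_j)-q|\rangle\le\delta$. Averaging Eq. (16) with the weights $c_j$ yields

$$\limsup\left|\langle\alpha_l\beta_l(0)\rangle-q\langle\alpha_l\rangle\right|\le\delta.$$

Since $\delta$ is arbitrary, the characteristic functional factorizes in the limit.

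(b) Let $\nu_>$ be a fixed point of the second member, and let $\hat f$ have compact support away from zero. Assign to $f$ the value of the characteristic functional of $\nu_>$ at $e^{l(D-\Delta_>)}f(e^l\cdot)$, for large $l$. Invariance makes this independent of $l$.

The functional so defined is continuous, positive definite, and invariant under translations and dilations. By Minlos' theorem it defines a self-similar extension of $\nu_>$, necessarily unique. The first member is treated by dilating in the opposite direction. Restrictions of self-similar fields are plainly fixed.

Finally, the short-wave marginal of an ergodic fixed point is ergodic. Part (a), applied to the fixed point itself, shows that it is a product. ∎

Nonlocal coarse graining thus creates no new universality classes. In particular, the short-wave fixed point suggested for $D>4$ by the one-loop equations of [1] can exist only if Wilson's RG has a fixed point with the same correlations, up to dilation.

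The short-wave sector does have unstable directions. For example, the Gaussian covariance $(p^2+bp^{2n})^{-1}$ flows by $b\to e^{(2n-2)l}b$. It remains to decide whether the $\phi^4$ interaction excites them.

### C. The flow of the $\phi^4$ distribution

For $D\le2$, let $\mu$ be any infinite-volume limit of the measures of Section III C, along a sequence on which $M$ also converges. Such limits exist by Appendix B. For $D=3$, let $\mu$ be any of the homogeneous $\phi^4_3$ measures constructed in [14], normalized to have gradient term $\frac12|\nabla\phi|^2$.

Set $\Delta_>=(D-2)/2$, and let $\gamma_*$ be the Gaussian field on $|p|>1$ with covariance $p^{-2}$.

We measure all couplings that involve short waves at once by a relative entropy. At finite $L$ and $N$, let $s(l)$ be the entropy of the joint law of $(\phi_{<,l},\phi_{>,l})$ relative to $\operatorname{law}(\phi_{<,l})\otimes\gamma_*$, divided by the rescaled volume $(e^lL)^D$. Define $s_{\rm int}(l)$ in the same way, with the covariance $(p^2+M^2e^{-2l})^{-1}$ in place of $p^{-2}$. The same symbols denote their limit points along the sequence defining $\mu$.

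**Theorem 4.** *The following hold for every $\lambda>0$ and every mass parameter.*

*(a) For $D=1,2,3$, $\phi_{>,l}\to\gamma_*$. Along any sequence on which Wilson's RG takes $\mu$ to a limit $\nu_<$, we have $R_l\mu\to\nu_<\otimes\gamma_*$.*

*(b) Let $D\le2$, let $g$ be a short-wave test function, and put $w_l=(-\nabla^2+M^2e^{-2l})^{-1}g$. For each $n$, the $n$th cumulant of $\phi_{>,l}(g)$ is*

$$\delta_{n2}\int g\,w_l\ -\ \delta_{n4}\,\lambda e^{(D-4)l}\int w_l^4\ +\ O\!\left[\left(l^{3/2}e^{-2l}\right)^{\max\{2,\lceil n/3\rceil\}}\right].\tag{17}$$

*(c) For $D\le2$, as $l\to\infty$,*

$$0\le s_{\rm int}(l)\le C\,l^{2(D-1)}e^{-4l},\qquad
s(l)=s_{\rm int}(l)+\left(b_D+o(1)\right)M^4e^{-4l},\tag{18}$$

*where $b_1=1/(12\pi)$ and $b_2=1/(16\pi)$. In particular, $l^{-1}\log s(l)\to-4$.*

*Proof of (b).* Write $K=e^l$, $f=K^{D-\Delta_>}g(K\cdot)$ and

$$w=(-\nabla^2+M^2)^{-1}f=K^{\Delta_>}w_l(K\cdot),$$

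with $f$ and $w$ periodized on the torus. Then $\phi_{>,l}(g)=\phi(f)$. For $N$ large but finite, the change of variables $\phi\to\phi+tw$ gives the exact identity

$$\log\langle e^{t\phi(f)}\rangle=\frac{t^2}2\int fw-\frac{\lambda t^4}{4!}\int w^4+\log\left\langle e^{-t\xi_1-t^2\xi_2-t^3\xi_3}\right\rangle,\tag{19}$$

where

$$\xi_1=\int Fw,\qquad\xi_2=\frac12\int(U''-M^2)\,w^2,\qquad\xi_3=\frac\lambda6\int\phi\,w^3 .$$

All three variables have mean zero, by parity and the definition of $M$. The coefficient of $t^n$ in the last term of Eq. (19) is therefore a finite sum of joint cumulants, each involving at least $\max\{2,\lceil n/3\rceil\}$ of the $\xi_j$.

Appendix B shows that, after $N\to\infty$,

$$\|\xi_j\|_{L^q}\le C_{q,g}\,l^{3/2}e^{-2l}\tag{20}$$

for every finite $q$, uniformly in $L$. Hölder's inequality bounds the joint cumulants. Letting $L\to\infty$ and rescaling the two explicit integrals gives Eq. (17).

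*Proof of (c).* Work at finite $L$ and $N$, and condition on all modes with $|k|\le K$. Let $\gamma_M$ be the Gaussian law of the remaining modes with variances $\Omega_k^{-2}$. Their conditional law has density proportional to $\exp[-\int(U-M^2\phi^2/2)]$ with respect to $\gamma_M$. The logarithmic gradient of this density is $-F_k$.

Gross' inequality [17] bounds the entropy relative to a Gaussian by half the mean square of the logarithmic gradient, weighted by the covariance. Average this bound over the conditioning. Discarding the intermediate modes can only lower the relative entropy, and rescaling does not change it. Hence

$$s_{\rm int}(l)\le\frac1{2(KL)^D}\sum_{|k|>K}\frac{\varepsilon_k^2}{\Omega_k^2}.\tag{21}$$

Equation (11), or Eq. (12) summed over dyadic shells, gives the first bound in Eq. (18).

The difference $s-s_{\rm int}$ is the mean logarithm of the ratio of two Gaussian densities. By Eq. (3) it equals

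$$\frac1{2(KL)^D}\sum_{|k|>K}\left[\log\left(1+\frac{M^2}{k^2}\right)-\frac{M^2}{\Omega_k^2}-\frac{M^2\varepsilon_k^2}{\Omega_k^4}\right].$$

The last term contributes at most $M^2K^{-2}$ times the right side of Eq. (21), which is $o(K^{-4})$. The first two combine to $M^4/(2k^4)+O(k^{-6})$. Converting the sum to an integral gives

$$b_D=\frac14\int_{|p|>1}\frac{d^Dp}{(2\pi)^D\,p^4},$$

which has the stated values. The exponent is exactly $4$ because $M>0$ by the Lemma.

*Proof of (a).* For $D\le2$, part (b) and the method of moments give $\phi_{>,l}\to\gamma_*$.

For $D=3$ we use the coupling constructed in [14, Sec. 4]. It gives $\phi=X+Y$, where $X$ is a massive free field and $(1+|x|)^{-m}Y\in L^2(\mathbb R^3)$ almost surely, for some $m$.

Let $y$ be an independent uniform point of the unit cube, and test against $\tau_yf$, with $f$ as above. By homogeneity the laws of $\phi(\tau_yf)$ and $X(\tau_yf)$ do not depend on $y$. The latter converges to the law of $\phi(g)$ under $\gamma_*$. The rapid decay of $g$ gives

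$$\int_{[0,1]^3}|Y(\tau_yf)|\,dy\le CK^{-1/2}\int|Y(x)|\,(1+|x|)^{-m-2}dx\ \longrightarrow\ 0$$

almost surely. Thus $Y(\tau_yf)\to0$ in probability, and again $\phi_{>,l}\to\gamma_*$.

A homogeneous Gaussian field with a spectral density is ergodic, so Theorem 3(a) completes the proof. ∎

The $\phi^4$ distribution therefore never excites the unstable directions. For $D\le2$, Eq. (17) shows that tree-level power counting gives the leading flow exactly. The running mass is $M^2e^{-2l}$, and the running quartic coupling is $\lambda e^{(D-4)l}$ with the *bare* $\lambda$.

Since $s_{\rm int}$ dominates the mutual information per rescaled volume between the sectors, Eq. (18) also gives a rate for their decoupling. Equation (21) holds whichever modes below $e^l$ are retained, so it is unaffected by the shift of the least important shell found in Section III.

## V. Conclusion

We have carried out both steps of the generalized RG for the nonlinear wave equation without expanding in the coupling. The static quantity $\varepsilon_k$ bounds the error of the projection operator and the entropy of all the short-wave interactions that the flow generates.

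The nonlocal projection proposed by Reynolds survives the interaction. Its ergodic fixed points are independent pairs of Wilsonian ones. Although the short-wave Gaussian fixed point has infinitely many unstable directions, the short waves of the $\phi^4$ distribution converge to it for $D\le3$.

There are three limitations. The dynamical results concern the mean response of a thermal ensemble to first order in the drive. The cutoff-independent estimates of $\varepsilon_k$, and the rates in Theorem 4, are proved only for $D\le2$. Finally, we have reduced the long-wave sector exactly to Wilson's problem, but have not solved that problem at a critical point.

## Appendix A: Hankel singular values

### 1. Derivation of Eq. (7)

Let $J$ exchange the two input components. The matrix $E_\omega(t)J$ is real and symmetric, so its Hankel operator is self-adjoint and has the same singular values as that of $E_\omega$. Since $E_\omega(t+s)=E_\omega(t)E_\omega(s)$, its nonzero eigenvalues are those of

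$$\int_0^\infty e^{-2at}E_\omega(t)JE_\omega(t)\,dt=\frac1{4a(a^2+\omega^2)}
\begin{pmatrix}a(1-\omega^2)&1+2a^2+\omega^2\\2a^2+\omega^2+\omega^4&a(1-\omega^2)\end{pmatrix}.$$

Their absolute values are given by Eq. (7).

### 2. Proof of Theorem 1

For a matrix kernel $h(t)$, let $\|h\|_*$ be the trace norm of its discounted Hankel operator plus $\int_0^\infty e^{-at}\|h(t)\|dt$. In this subsection $C$ depends only on $a$.

*(a)* The norm $\|t^ne^{i\omega t}\|_*$ is finite, because expanding $(t+s)^n$ gives finitely many rank-one operators. It is independent of real $\omega$, because multiplication by $e^{i\omega t}$ is unitary. Writing $\omega^{-1}\sin\omega t=t\int_0^1\cos(\theta\omega t)\,d\theta$, we deduce

$$\|\partial_\omega^jE_\omega\|_*\le C(1+|\omega|),\qquad j=0,1,2.$$

Since $E_\omega$ is even in $\omega$, also $\|\partial_\omega E_\omega\|_*\le C|\omega|$.

Drop the index $k$. For $\omega>0$ we claim that

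$$\|E_\omega-E_\Omega-(\omega-\Omega)\,\partial_\Omega E_\Omega\|_*\le C(1+\Omega)(\omega-\Omega)^2.$$

For $|\omega-\Omega|\le1+\Omega$ this is Taylor's formula. Otherwise each of the three terms is separately at most $C(\omega-\Omega)^2$.

Integrating against $\rho$ and using Eqs. (4) and (6) gives

$$\|\mathcal G-E_\Omega\|_*\le C\Omega\,\frac{\varepsilon^2}{2\Omega}+C(1+\Omega)\varepsilon^2\le c_a(1+\Omega)\varepsilon^2.$$

This contains the second assertion. Equation (10) follows from the Lidskii–Mirsky inequality $\sum_n|\sigma_n(P)-\sigma_n(Q)|\le\|P-Q\|_{\rm tr}$ [18].

*(b)* By Eqs. (4) and (9), $\|\Gamma_k\|_{\rm tr}\le(2a)^{-1}\int(\omega+\omega^{-1})\,d\rho$. Apply the Cauchy–Schwarz inequality and Eq. (5).

*(c)* Put $b=a+3\varepsilon$ and $c=a+b$, so that $3\varepsilon\le c\le\Omega$. Test the lower left entry of $\Gamma_k$ between the unit vector $\sqrt{2b}\,e^{-(b-i\Omega)t}$ and its conjugate. This gives

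$$\sigma_1\ge b\,\operatorname{Re}\int\omega\left[\frac1{(c+i(\omega-\Omega))^2}-\frac1{(c-i(\omega+\Omega))^2}\right]d\rho .$$

The second fraction has nonpositive real part, since $\omega+\Omega\ge c$, and may be dropped. With $x=\omega-\Omega$, the real part of the first is at least $c^{-2}(1-3x^2/c^2)$ and at most $c^{-2}$ in modulus. Equation (6) now yields

$$\sigma_1\ge\frac b{c^2}\left[\Omega\left(1-\frac{3\varepsilon^2}{c^2}\right)-\varepsilon\right]\ge\frac{b\,\Omega}{3c^2}\ge\frac\Omega{6c}.\qquad∎$$

## Appendix B: Static estimates

### 1. A local comparison with the free field

Let $D\le2$, with Wick ordering relative to $\gamma$. Up to a constant, $U=\lambda{:}\phi^4{:}/4!+r_0{:}\phi^2{:}/2$ with $r_0$ bounded. The measure is $Z^{-1}\exp(-\sum_bV_b)\,d\gamma$, where $b$ runs over the $n=L^D$ unit cubes and $V_b$ is the interaction in $b$, normalized to have $\gamma$-mean zero.

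We use Nelson's standard estimates [19]:

- As $N\to\infty$, the density converges in every $L^q(\gamma)$, $q<\infty$. So do the Wick powers, as random elements of $H^{-1}$.
- In the limit, $\|e^{-V_b}\|_{L^q(\gamma)}$ is bounded uniformly in $L$.
- On polynomials of fixed degree, all $L^q(\gamma)$ norms are equivalent.

The first fact justifies the limit $N\to\infty$ in Eqs. (3) and (21) and in the Taylor coefficients of Eq. (19).

There are constants $C$ and $q$, independent of $L$, such that every $\Psi\ge0$ depending on the field in one cube satisfies

$$\langle\Psi\rangle\le C\|\Psi\|_{L^q(\gamma)}.\tag{B1}$$

Bounds of this kind go back to [20, 21]. We recall the argument to show the uniformity.

Let $\vartheta_b$ reflect the given cube $b_0$ onto $b$. The chessboard estimate for reflection-positive measures [22] and Jensen's bound $Z\ge1$ give

$$\langle\Psi\rangle^n\le\Big\langle\prod_b\vartheta_b\Psi\Big\rangle\le\Big\langle\prod_b\vartheta_b\big(\Psi e^{-V_{b_0}}\big)\Big\rangle_\gamma .$$

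If the covariance of jointly Gaussian vectors $X_b$ is at most $p$ times its block diagonal, then $\langle\prod h_b(X_b)\rangle\le\prod\|h_b(X_b)\|_p$ for $h_b\ge0$ [23, Theorem 1]. This extends to fields by finite-dimensional approximation.

To check the hypothesis, take translates $\chi_b$ of a smooth cutoff equal to one near $b$. Then $\sum\|\chi_bu\|_{H^1}^2\le p\|u\|_{H^1}^2$, with $p$ independent of $L$. By duality, $\|\sum g_b\|_{H^{-1}}^2\le p\sum\|g_b\|_{H^{-1}}^2$ whenever each $g_b$ is supported in $b$, which is the required covariance bound.

Thus $\langle\Psi\rangle\le\|\Psi e^{-V_{b_0}}\|_{L^p(\gamma)}$, and Hölder's inequality gives Eq. (B1). Summing over cubes bounds all moments of $\phi(f)$ in terms of a Schwartz norm of $f$, uniformly in $L$. Infinite-volume limits therefore exist along subsequences, and their moments converge.

### 2. Proof of the Lemma

We have $M^2=r_0+\frac\lambda2\langle{:}\phi^2{:}\rangle$, which is bounded above by Eq. (B1). Since $G_k\ge\Omega_k^{-2}$ by Eq. (3),

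$$M^2\ge r_0+\frac\lambda{2L^D}\sum_k\left[\frac1{k^2+M^2}-\frac1{k^2+1}\right].$$

For $D\le2$ the right side diverges if $M\to0$ and $L\to\infty$. Hence $M$ is bounded below for large $L$.

*Case $D=1$.* The measure is the periodic path integral of $\hat H=-\frac12\partial_\phi^2+U$. Let $e_m$ be its eigenvalues and $p_m\propto e^{-Le_m}$ their probabilities. The diagonal matrix elements of the odd function $F$ vanish, and

$$\varepsilon_k^2=\sum_{m\ne n}|F_{mn}|^2\,\frac{(p_m-p_n)(e_n-e_m)}{k^2+(e_n-e_m)^2}.$$

Each term is nonnegative and decreases with $|k|$. Without the denominators the sum is

$$\langle[F,[\hat H,F]]\rangle=\langle F'^2\rangle=\operatorname{Var}U''.$$

This proves Eq. (11). The variance is bounded by Eq. (B1), and $\varepsilon_0$ has a finite limit as $L\to\infty$ because $\hat H$ has a gap.

*Case $D=2$.* Here $F=\frac\lambda6{:}\phi^3{:}+(r_0-M^2)\phi$. Let $h$ be the Laplacian of a nonnegative radial bump supported in $|x|\le1/2$. Then $\hat h\ne0$ on $1\le|p|\le2$, and $|\hat h(p)|\le C\min\{|p|,|p|^{-1}\}$.

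Apply Eq. (B1) and the equivalence of norms to $\Psi=\big(\int F\,K^2h(Kx)\,dx\big)^2$. With $c(k)=(1+k^2)^{-1}$, this gives

$$\frac1{L^2}\sum_k|\hat h(k/K)|^2\varepsilon_k^2\le\frac C{L^2}\sum_k|\hat h(k/K)|^2\left[(c*c*c)(k)+c(k)\right],$$

where each convolution sum carries a factor $L^{-2}$.

Split a convolution over $k'$ into $|k'|<|k|/2$, $|k-k'|<|k|/2$ and the remainder. Each convolution with $c$ then costs at most one logarithm, so

$$(c*c*c)(k)\le C\,c(k)\log^2(2+|k|).$$

The right side of the preceding inequality is thus at most $C\log^2K$, which proves Eq. (12). ∎

### 3. Proof of Eq. (20)

The functions $w_l$ are bounded in Schwartz space, so $|w(x)|\le CK^{\Delta_>}(1+K|x|)^{-4}$, with $|x|$ the distance on the torus.

*Case $D=2$.* Each $\xi_j$ is a combination, with bounded coefficients, of the integrals $\int w^j{:}\phi^m{:}$ with $m\le3$. The constant term $m=0$ is $O(K^{-2})$.

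For $m\ge1$, the contribution of a cube $b$ has $\gamma$-variance

$$m!\iint_{b\times b}w^j(x)\,w^j(x')\,C_\gamma(x-x')^m\,dx\,dx',$$

where the covariance of $\gamma$ satisfies $0\le C_\gamma(x)\le C(1+\log_+|x|^{-1})$. This variance is at most $CK^{-4}\log^3K\,(1+\operatorname{dist}(b,0))^{-8}$. Equation (B1), the equivalence of norms, and Minkowski's inequality over the cubes give Eq. (20).

*Case $D=1$.* By Eq. (B1), polynomials in $\phi(x)$ have bounded moments. Hence

$$\|\xi_2\|_q\le C\int w^2\le CK^{-2},\qquad\|\xi_3\|_q\le CK^{-5/2}.$$

The same comparison gives $\|F(x)-F(0)\|_q\le C|x|^{1/2}$. Since $\int w=0$, it follows that $\|\xi_1\|_q\le C\int|w|\,|x|^{1/2}dx\le CK^{-2}$. ∎
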